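\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\title[Brunn-Minkowski as a sum of squares]{The Brunn-Minkowski inequality as a sum of squares over circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Brunn-Minkowski inequality, the volume of a polytope with given facet normals is a log-concave function of the support numbers, and by Pr\'ekopa's theorem, this remains true if the half-spaces are replaced by log-concave weights. In this paper, we determine all linear inequalities that the Hessian of the logarithm satisfies for every choice of the weights: its negative is always a non-negative combination of the squares of the circuits of the normals, and no smaller cone suffices. We characterize the valid four-point Brunn-Minkowski inequalities, write the deficit in Minkowski's quadratic inequality for a simple polytope as a sum of such squares, and prove negative dependence results for log-concave random variables under several linear constraints and for flow polytopes.
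\end{abstract}

\section{Introduction}

The Brunn-Minkowski inequality says that a certain second variation of the volume is a semidefinite quadratic form. The subject of this paper is the additional information about this form that is carried by the linear dependences among the facet normals.

Throughout, $o$ is the origin, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Euclidean scalar product and norm, and $c\otimes c$ is the matrix of the quadratic form $\langle c,\cdot\rangle^2$. Volume is denoted by $|\cdot|$, the $k$-dimensional Hausdorff measure by $\HH^k$, and mixed volumes by $V(\cdot,\ldots,\cdot)$. Our reference for convex bodies is Schneider \cite{Sch14}.

We fix a list $U=(u_1,\ldots,u_N)$ of non-zero vectors spanning $\R^n$, $n\geq 1$. A vector $c\in\R^N$ is a \emph{dependence} of $U$ if $\sum_jc_ju_j=o$, and a \emph{circuit} is a non-zero dependence whose support is minimal with respect to inclusion (cf. Rockafellar \cite{Roc69}). The support determines a circuit up to a scalar factor. Choosing one unit vector for each possible support, we obtain a finite set $\CC(U)$, and the closed polyhedral cone
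$$
\Sigma(U)=\Big\{\sum_{c\in\CC(U)}\nu_c\,c\otimes c:\ \nu_c\geq 0\Big\}.
$$
By a \emph{log-concave weight} we mean a log-concave function $f:\R\to[0,\infty)$ that is positive on some open interval. The weights $e^{-as^2}$, $a>0$, are called \emph{Gaussian}. For log-concave weights $f_1,\ldots,f_N$ and $h\in\R^N$, let
\begin{equation}
\label{Z-def}
Z(h)=\int_{\R^n}\prod_{j=1}^Nf_j\big(h_j-\langle u_j,x\rangle\big)\,dx\in[0,\infty].
\end{equation}
If each $f_j$ is the indicator function of $[0,\infty)$, then $Z(h)$ is the volume of
$$
P(h)=\{x\in\R^n:\langle u_j,x\rangle\leq h_j\mbox{ for }j=1,\ldots,N\}.
$$

Pr\'ekopa \cite{Pre73} proved that $Z$ is log-concave. The known formulas for $D^2\log Z$ involve the difference of an expectation and a variance, as in Brascamp, Lieb \cite{BrL76}, or a variational problem, as in Ball, Barthe, Naor \cite{BBN03}. In the case of the volume, the infinitesimal form of the Brunn-Minkowski inequality is Minkowski's quadratic inequality
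\begin{equation}
\label{Minkowski}
V(K[n-1],L)^2\geq |K|\cdot V(K[n-2],L,L).
\end{equation}
It is usually studied by the spectral method of Hilbert and Alexandrov (see Shenfeld, van Handel \cite{ShH22}). The logarithmic Brunn-Minkowski inequality, recently proved by OpenAI \cite{OAI26} for $o$-symmetric bodies and by Liu, Sun, Xiong \cite{LSX26} for centered ones, improves the corresponding spectral gap. For the more general Alexandrov-Fenchel inequality, Chan, Pak \cite{ChP24} found a complexity theoretic obstruction to describing the deficit by a counting formula.

For special lists $U$, the signs of some mixed derivatives of $\log Z$ are also known. If each $u_j$ is of the form $\pm e_a$ or $e_a-e_b$, then they follow from the theory of multivariate total positivity of Karlin, Rinott \cite{KaR80a}. If the only circuit is $(1,\ldots,1)$, then one is dealing with independent log-concave variables conditioned on their sum, whose negative dependence goes back to Efron \cite{Efr65} (see also Karlin, Rinott \cite{KaR80b} and Joag-Dev, Proschan \cite{JoP83}). In general, mixed derivatives have no fixed sign; for example, the inequality $|K|\,|K+L+M|\leq|K+L|\,|K+M|$ fails for some convex bodies if $n\geq3$ (see Fradelizi, Madiman, Zvavitch \cite{FMZ24}). These results lead to the following question.\\

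\noindent{\bf Second variation problem.} {\it Given $U$, find all linear inequalities satisfied by $D^2\log Z$ for every choice of log-concave weights. In particular, find all $\alpha,\beta\in\R^N$ such that $Z(h)Z(h+\alpha+\beta)\leq Z(h+\alpha)Z(h+\beta)$ always holds.}\\

This is not a named conjecture, and we do not know of an earlier formulation in this generality. We solve the problem for every $U$.

\begin{theorem}
\label{main}
Let $f_1,\ldots,f_N$ be log-concave weights, and let $\Omega\subset\R^N$ be an open convex set on which $0<Z<\infty$. There exist non-negative Radon measures $\mu_c$ on $\Omega$ such that, in the sense of distributions,
\begin{equation}
\label{main-eq}
-D^2\log Z=\sum_{c\in\CC(U)}c\otimes c\;\mu_c.
\end{equation}
If $\log Z$ has a second order Taylor expansion at $h\in\Omega$, then $-D^2\log Z(h)\in\Sigma(U)$. No smaller closed convex cone has this property, even if only Gaussian weights are allowed.
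\end{theorem}
\noindent{\bf Remarks.}
\begin{itemize}
\item Thus a symmetric matrix $B$ satisfies ${\rm tr}(B\,D^2\log Z)\leq 0$ for all weights if and only if $\langle Bc,c\rangle\geq 0$ for all circuits $c$.
\item Pr\'ekopa's theorem places $-D^2\log Z$ in the cone generated by the squares of \emph{all} dependences. This cone is not polyhedral if $N\geq n+2$, so it is then strictly larger than $\Sigma(U)$.
\item For smooth weights, the densities of the $\mu_c$ are explicit integrals of non-negative functions. The same holds for the coefficients in a formula for the finite deficit $Z(h)^2-Z(h+\delta)Z(h-\delta)$ (see Proposition~\ref{smooth}).
\end{itemize}

The integrated form of Theorem~\ref{main} is a strengthening of the Brunn-Minkowski inequality.

\begin{theorem}
\label{four-point}
For $\alpha,\beta\in\R^N$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\langle c,\alpha\rangle\langle c,\beta\rangle\geq 0$ for every circuit $c$ of $U$.
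\item[(ii)] For all log-concave weights and all $h\in\R^N$ for which the four values below are finite,
\begin{equation}
\label{four-point-eq}
Z(h)\,Z(h+\alpha+\beta)\leq Z(h+\alpha)\,Z(h+\beta).
\end{equation}
\end{enumerate}
\end{theorem}
\noindent{\bf Remark.} Let the polyhedra $P(h)$ be bounded. If $p+q=p'+q'$, and $\langle c,p'\rangle$ lies between $\langle c,p\rangle$ and $\langle c,q\rangle$ for every circuit $c$, then
$$
|P(p)|\cdot|P(q)|\leq |P(p')|\cdot|P(q')|.
$$
The Brunn-Minkowski inequality gives this when $p'$ lies on the segment connecting $p$ and $q$. We do not claim that (i) is necessary if only indicator functions are allowed as weights.

For the sharper inequality \eqref{Minkowski}, the relevant circuits are those of the facet hyperplanes instead of those of the normals.

\begin{theorem}
\label{quadratic}
Let $n\geq 2$, and let $P\subset\R^n$ be a simple $n$-polytope with exterior unit facet normals $u_1,\ldots,u_N$. Let $\widehat U$ be the list of the vectors $(u_j,-h_P(u_j))\in\R^{n+1}$. There exist numbers $\nu_c\geq 0$, $c\in\CC(\widehat U)$, depending only on $P$, such that every compact convex set $L\subset\R^n$ satisfies
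\begin{equation}
\label{quadratic-eq}
V(P[n-1],L)^2-|P|\cdot V(P[n-2],L,L)\geq\sum_{c\in\CC(\widehat U)}\nu_c\Big(\sum_{j=1}^Nc_jh_L(u_j)\Big)^2,
\end{equation}
with equality whenever $L$ is a polytope whose normal fan is refined by that of $P$.
\end{theorem}

Next we turn to the probabilistic meaning of Theorem~\ref{four-point}. If $0<Z(h)<\infty$, then let $X$ be the random point whose density is proportional to the integrand in \eqref{Z-def}, and let $Y_j=h_j-\langle u_j,X\rangle$. When the $f_j$ are probability densities, $Y_1,\ldots,Y_N$ are independent log-concave variables conditioned on a system of linear equations, and the circuits are the coefficient vectors of the consequences of this system that have minimal support.

\begin{theorem}
\label{dependence}
For $A\subset\{1,\ldots,N\}$, the following are equivalent.
\begin{enumerate}
\item[(i)] $c_ic_j\geq 0$ for every circuit $c$ and all $i,j\in A$.
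\item[(ii)] For all log-concave weights, all $h$ with $0<Z(h)<\infty$, all disjoint $A_1,A_2\subset A$ and all $t_j\in\R$,
\begin{align*}
&\PP(Y_j\geq t_j\ \forall j\in A_1\cup A_2)\\
&\qquad\leq \PP(Y_j\geq t_j\ \forall j\in A_1)\cdot\PP(Y_j\geq t_j\ \forall j\in A_2).
\end{align*}
\item[(iii)] ${\rm Cov}(Y_i,Y_j)\leq 0$ for all Gaussian weights and all distinct $i,j\in A$.
\end{enumerate}
\end{theorem}

Our last result concerns flow polytopes and transportation polytopes, whose Brunn-Minkowski theory is discussed by Barvinok \cite{Bar07}. Let $\Gamma$ be a finite connected directed graph without bridges, with vertex set $\mathcal V$ of at least two elements and edge set $\mathcal E$. For $x\in\R^{\mathcal E}$, let $\partial x(v)$ be the outflow minus the inflow at the vertex $v$. For $b\in\R^{\mathcal V}$ and $S\subset\mathcal V$, we set $b(S)=\sum_{v\in S}b(v)$. The image of $\partial$ is $\R^{\mathcal V}_0=\{b:b(\mathcal V)=0\}$. Given log-concave weights $f_e$, $e\in\mathcal E$, we define
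$$
T(b)=\int_{\{\partial x=b\}}\prod_{e\in\mathcal E}f_e(x_e)\,d\HH^n(x)\qquad\mbox{for }b\in\R^{\mathcal V}_0,
$$
where $n={\rm dim}\ker\partial$.

\begin{theorem}
\label{flows}
Let $\Gamma$ and $T$ be as above.
\begin{enumerate}
\item[(i)] If $\log T$ is finite near $b$ and has a second order Taylor expansion at $b$, then there exist $\nu_S\geq 0$, $S\subset\mathcal V$, such that
$$
-\langle D^2\log T(b)\beta,\beta\rangle=\sum_{S\subset\mathcal V}\nu_S\,\beta(S)^2\qquad\mbox{for }\beta\in\R^{\mathcal V}_0.
$$
\item[(ii)] If $\alpha,\beta\in\R^{\mathcal V}_0$ are non-negative outside one common vertex, then
$$
T(b)\,T(b+\alpha+\beta)\leq T(b+\alpha)\,T(b+\beta)
$$
whenever these four values are finite.
\end{enumerate}
\end{theorem}
\noindent{\bf Remarks.}
\begin{itemize}
\item Let $d(v,w)$ be the value of the form in (i) at $e_v-e_w$. Then $d$ is a non-negative combination of cut semimetrics, so it embeds isometrically into $\ell_1$. Log-concavity alone only says that $\sqrt d$ is Euclidean, which does not imply even the triangle inequality for $d$. For Gaussian weights, $d$ is an effective resistance.
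\item Let $T(r,s)$ be the volume of the set of non-negative matrices with row sums $r$ and column sums $s$, where there are at least two rows and two columns. By (ii), if $\alpha=a(e_i-e_k)$ and $\beta=a'(e_j-e_k)$ with $a,a'\geq 0$, then
$$
T(r,s)\,T(r+\alpha+\beta,s)\leq T(r+\alpha,s)\,T(r+\beta,s).
$$
We make no claim about the corresponding numbers of lattice points.
\end{itemize}

The argument combines two known devices. One is the duplication of variables that reduces log-concavity to Anderson's theorem \cite{And55} on even unimodal functions (cf. Davidovi\v c, Korenbljum, Hacet \cite{DKH69}). The other is to compensate a determinant by two additional copies of the variable of integration. This is the mechanism of the dimensional reduction of Parisi, Sourlas \cite{PaS79} and Brydges, Imbrie \cite{BrI03}, developed for hyperplane arrangements by Helmuth \cite{Hel16}. We prove the version we need directly.

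The paper is arranged as follows. Section~\ref{seceven} establishes an integral formula for even weights, and Section~\ref{secsmooth} converts it into a formula for the second variation when the weights are smooth. Theorems~\ref{main} and \ref{four-point} are proved in Section~\ref{secproofmain}, Theorem~\ref{quadratic} in Section~\ref{secquadratic}, and Theorems~\ref{dependence} and \ref{flows} in Section~\ref{secflows}.

\section{Some integral formulas for even weights}
\label{seceven}

For $J\subset\{1,\ldots,N\}$ of cardinality $n+1$, we define $c_J\in\R^N$ by
\begin{equation}
\label{cJ-def}
\langle c_J,\delta\rangle=\det\big[(u_j,\delta_j)\big]_{j\in J}\qquad\mbox{for }\delta\in\R^N,
\end{equation}
where the vectors $(u_j,\delta_j)\in\R^{n+1}$ are listed in increasing order of $j$. Let $\JJ$ be the family of those $J$ for which $c_J\neq o$.

\begin{claim}
\label{cJ-circuit}
If $J\in\JJ$, then $c_J$ is a circuit.
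\end{claim}
\begin{proof}
The determinant in \eqref{cJ-def} vanishes if $\delta_j=\langle u_j,x\rangle$ for some $x\in\R^n$, so $c_J$ is a dependence supported in $J$. As $c_J\neq o$, the $n+1$ vectors $u_j$, $j\in J$, span $\R^n$. Therefore the dependences supported in $J$ form a line, and the support of $c_J$ is minimal.
\end{proof}

For $a=(a_1,\ldots,a_N)\in(0,\infty)^N$, we write $a^J=\prod_{j\in J}a_j$, and
$$
G_a=\sum_{j=1}^Na_j\,u_j\otimes u_j,\qquad
Q_a(\delta)=\min_{y\in\R^n}\sum_{j=1}^Na_j\big(\delta_j-\langle u_j,y\rangle\big)^2.
$$
The Gaussian case of Theorem~\ref{main} is the classical determinantal formula for the residual in the method of least squares.

\begin{lemma}
\label{Gaussian}
If $a\in(0,\infty)^N$ and $\delta\in\R^N$, then
\begin{align}
\label{Gaussian-integral}
\int_{\R^n}\prod_{j=1}^Ne^{-a_j(\delta_j-\langle u_j,y\rangle)^2}\,dy=&\ \frac{\pi^{n/2}}{\sqrt{\det G_a}}\,e^{-Q_a(\delta)},\\
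\label{Gaussian-Q}
Q_a(\delta)=&\ \frac1{\det G_a}\sum_{J\in\JJ}a^J\langle c_J,\delta\rangle^2.
\end{align}
\end{lemma}
\begin{proof}
Completing the square gives \eqref{Gaussian-integral}. Let $\widetilde G=\sum_ja_j(u_j,\delta_j)\otimes(u_j,\delta_j)$. The number $Q_a(\delta)$ is the Schur complement of the block $G_a$ in $\widetilde G$, hence it equals $\det\widetilde G/\det G_a$. The Cauchy-Binet formula for $\det\widetilde G$ yields \eqref{Gaussian-Q}.
\end{proof}

All the converse statements of the paper rest on the next observation.

\begin{claim}
\label{Gaussian-limit}
For $c\in\CC(U)$ and $\varepsilon>0$, let $a_j(\varepsilon)=1$ if $c_j\neq0$, and $a_j(\varepsilon)=\varepsilon$ otherwise. Then $\lim_{\varepsilon\to0^+}Q_{a(\varepsilon)}(\delta)=\langle c,\delta\rangle^2$ for every $\delta\in\R^N$.
\end{claim}
\begin{proof}
Let $S$ be the support of $c$. Since $Q_{a(\varepsilon)}(\delta)$ is non-decreasing in $\varepsilon$, interchanging the two infima shows that the limit is
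$$
\min_{y\in\R^n}\sum_{j\in S}\big(\delta_j-\langle u_j,y\rangle\big)^2.
$$
The dependences supported in $S$ are the multiples of $c$. Thus the vectors $(\langle u_j,y\rangle)_{j\in S}$ fill the hyperplane of $\R^S$ with unit normal $c$, and the minimum is the squared distance of $(\delta_j)_{j\in S}$ from this hyperplane.
\end{proof}

Let $\mathcal S_e$ be the space of even real Schwartz functions on $\R$ with its usual topology. For $\varphi\in\mathcal S_e$, we consider the continuous function
$$
\varphi^\sharp(t)=-\frac{\varphi'(t)}{2t}\quad\mbox{for }t>0,\qquad \varphi^\sharp(0)=-\frac{\varphi''(0)}2.
$$
Given $\varphi_1,\ldots,\varphi_N\in\mathcal S_e$, $\delta\in\R^N$ and $J\in\JJ$, we define
\begin{align}
\label{W-def}
W(\delta)=&\int_{\R^n}\prod_{j=1}^N\varphi_j\big(\delta_j-\langle u_j,y\rangle\big)\,dy,\\
\label{Theta-def}
\Theta_J(\delta)=&\int_{(\R^n)^3}\prod_{j\in J}\varphi_j^\sharp(r_j)\prod_{j\not\in J}\varphi_j(r_j)\,dy\,dy'\,dy'',
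\end{align}
where
$$
r_j=\Big(\big(\delta_j-\langle u_j,y\rangle\big)^2+\langle u_j,y'\rangle^2+\langle u_j,y''\rangle^2\Big)^{\frac12}.
$$

\begin{prop}
\label{gradient}
If $\varphi_1,\ldots,\varphi_N\in\mathcal S_e$ and $\delta\in\R^N$, then
\begin{align}
\label{gradient-eq}
\nabla W(\delta)=&-\frac2{\pi^n}\sum_{J\in\JJ}\Theta_J(\delta)\,\langle c_J,\delta\rangle\,c_J,\\
\label{Hessian-eq}
D^2W(o)=&-\frac2{\pi^n}\sum_{J\in\JJ}\Theta_J(o)\,c_J\otimes c_J.
\end{align}
\end{prop}
\noindent{\bf Remark.} If each $\varphi_j$ is non-increasing on $[0,\infty)$, then $\varphi_j,\varphi_j^\sharp\geq 0$, and hence $\Theta_J\geq 0$. Here it is essential that no $\varphi_j$ is differentiated more than once in \eqref{Theta-def}.
\begin{proof}
For fixed $\delta$, both sides of \eqref{gradient-eq} are multilinear in $(\varphi_1,\ldots,\varphi_N)$. They are also continuous on $\mathcal S_e^N$. Indeed, as $\varphi'(0)=0$, we have $|\varphi^\sharp(t)|\leq\frac12\sup|\varphi''|$ for $0\leq t\leq 1$, and $|\varphi^\sharp(t)|\leq\frac12|\varphi'(t)|$ for $t\geq1$. Therefore
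$$
|\varphi(t)|+|\varphi'(t)|+|\varphi^\sharp(t)|\leq \frac{p(\varphi)}{(1+t)^4}\qquad\mbox{for }t\geq 0,
$$
where $p$ is a continuous seminorm on $\mathcal S_e$. Choose $I\subset\{1,\ldots,N\}$ such that the $u_i$, $i\in I$, form a basis. Using $\langle u_i,y\rangle$, $\langle u_i,y'\rangle$ and $\langle u_i,y''\rangle$ as coordinates, we see that $\prod_{i\in I}(1+r_i)^{-4}$ is integrable on $(\R^n)^3$, and $\prod_{i\in I}(1+|\delta_i-\langle u_i,y\rangle|)^{-4}$ is integrable on $\R^n$. Thus both sides of \eqref{gradient-eq} are bounded by a constant multiple of $\prod_jp(\varphi_j)$. By dominated convergence, the same bounds show that $\Theta_J$ is continuous in $\delta$.

The functions $e^{-at^2}$, $a>0$, span a dense subspace of $\mathcal S_e$. To see this, we note that $a\mapsto e^{-at^2}$ is a smooth map into $\mathcal S_e$, so the closed span contains its derivatives at $a=\frac12$, which are $\pm t^{2k}e^{-t^2/2}$. Hence the closed span contains all even Hermite functions, and the Hermite expansion of a Schwartz function converges in the Schwartz topology (see Reed, Simon \cite{ReS80}, Appendix to V.3).

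It is therefore sufficient to verify \eqref{gradient-eq} when $\varphi_j(t)=e^{-a_jt^2}$ for each $j$. In this case $\varphi_j^\sharp=a_j\varphi_j$, the integral \eqref{Theta-def} splits into three factors, and \eqref{Gaussian-integral} gives
$$
\Theta_J(\delta)=a^J\,W(\delta)\,W(o)^2=\frac{\pi^na^J}{\det G_a}\,W(\delta).
$$
On the other hand, Lemma~\ref{Gaussian} yields
$$
\nabla W(\delta)=-W(\delta)\nabla Q_a(\delta)=-2W(\delta)\sum_{J\in\JJ}\frac{a^J}{\det G_a}\,\langle c_J,\delta\rangle\,c_J.
$$
This proves \eqref{gradient-eq}. Finally, we replace $\delta$ by $\tau\delta$ in \eqref{gradient-eq}, divide by $\tau$, and let $\tau\to0$ to obtain \eqref{Hessian-eq}.
\end{proof}

\section{On the second variation for smooth weights}
\label{secsmooth}

We call a log-concave weight \emph{smooth} if it is an everywhere positive Schwartz function. In this section, $f_1,\ldots,f_N$ are smooth weights, so $Z$ is a positive $C^\infty$ function on $\R^N$. For $h\in\R^N$ and $x\in\R^n$, let
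\begin{equation}
\label{phi-def}
\varphi_j^{h,x}(t)=f_j\big(h_j-\langle u_j,x\rangle+t\big)\,f_j\big(h_j-\langle u_j,x\rangle-t\big).
\end{equation}
This is an even log-concave Schwartz function of $t$, and hence it is non-increasing on $[0,\infty)$. We write $W^{h,x}$ and $\Theta_J^{h,x}$ for the quantities \eqref{W-def} and \eqref{Theta-def} formed from the functions \eqref{phi-def}. In particular, $\Theta_J^{h,x}\geq 0$.

\begin{prop}
\label{smooth}
If $f_1,\ldots,f_N$ are smooth weights and $h,\delta\in\R^N$, then
\begin{equation}
\label{smooth-Hessian}
-D^2\log Z(h)=\frac{2^n}{\pi^nZ(h)^2}\sum_{J\in\JJ}c_J\otimes c_J\int_{\R^n}\Theta_J^{h,x}(o)\,dx,
\end{equation}
where all the integrals are finite, and
\begin{align}
\label{smooth-deficit}
&Z(h)^2-Z(h+\delta)Z(h-\delta)\\
\nonumber
&\qquad=\frac{2^{n+1}}{\pi^n}\sum_{J\in\JJ}\int_0^1\int_{\R^n}\langle c_J,\delta\rangle^2\,\tau\,\Theta_J^{h,x}(\tau\delta)\,dx\,d\tau.
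\end{align}
\end{prop}
\begin{proof}
We write the variables of integration in $Z(h+\delta)$ and $Z(h-\delta)$ as $x+y$ and $x-y$, respectively. The Jacobian of this substitution is $2^n$, and
$$
f_j\big(h_j+\delta_j-\langle u_j,x+y\rangle\big)f_j\big(h_j-\delta_j-\langle u_j,x-y\rangle\big)=\varphi_j^{h,x}\big(\delta_j-\langle u_j,y\rangle\big).
$$
It follows that
\begin{equation}
\label{duplication}
Z(h+\delta)Z(h-\delta)=2^n\int_{\R^n}W^{h,x}(\delta)\,dx.
\end{equation}
Since $U$ spans $\R^n$, the integrand in the variables $(x,y)$ and its derivatives with respect to $\delta$ decay rapidly, locally uniformly in $\delta$. Thus we may differentiate \eqref{duplication} under the integral sign. At $\delta=o$, the Hessian of the left hand side is $2Z(h)^2D^2\log Z(h)$, so \eqref{Hessian-eq} yields \eqref{smooth-Hessian}, at first with the sum inside the integral. Taking the trace, and using $\Theta_J^{h,x}\geq 0$ and $c_J\neq o$, we find that the individual integrals are finite.

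For \eqref{smooth-deficit}, we substitute \eqref{gradient-eq} into
$$
W^{h,x}(o)-W^{h,x}(\delta)=-\int_0^1\langle\nabla W^{h,x}(\tau\delta),\delta\rangle\,d\tau,
$$
and apply \eqref{duplication} and Tonelli's theorem.
\end{proof}

\section{The proofs of Theorem~\ref{main} and Theorem~\ref{four-point}}
\label{secproofmain}

Let $f_1,\ldots,f_N$ be arbitrary log-concave weights, and let $\gamma_\eta$ be the density of the centered normal distribution on $\R$ of variance $\eta^2$. For $\varepsilon,\eta>0$, we set
$$
f_{j,\varepsilon}(s)=f_j(s)e^{-\varepsilon s^2},\qquad f_{j,\varepsilon,\eta}=f_{j,\varepsilon}*\gamma_\eta,
$$
and denote the corresponding functions \eqref{Z-def} by $Z_\varepsilon$ and $Z_{\varepsilon,\eta}$.

\begin{claim}
\label{approximation}
The weights $f_{j,\varepsilon,\eta}$ are smooth. For every $h\in\R^N$, we have $Z_\varepsilon(h)<\infty$, and
$$
\lim_{\eta\to0^+}Z_{\varepsilon,\eta}(h)=Z_\varepsilon(h),\qquad \lim_{\varepsilon\to0^+}Z_\varepsilon(h)=Z(h).
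$$
In addition, $Z_\varepsilon(h)>0$ if $Z(h)>0$.
\end{claim}
\begin{proof}
A log-concave weight grows at most exponentially, so $f_{j,\varepsilon}(s)\leq Ce^{-\varepsilon s^2/2}$ for some $C$ depending on $\varepsilon$ and the weights. Thus $f_{j,\varepsilon,\eta}$ is a positive Schwartz function, and it is log-concave as a convolution of log-concave functions on $\R$. If $\eta^2\leq1/\varepsilon$, then $f_{j,\varepsilon,\eta}(s)\leq Ce^{-\varepsilon s^2/4}$.

As $\eta\to0^+$, the function $f_{j,\varepsilon,\eta}$ tends to $f_{j,\varepsilon}$ at all points of continuity, that is, with at most two exceptions. Since $u_j\neq o$, the integrands in \eqref{Z-def} converge for almost every $x$, and the first limit follows by dominated convergence. The second one follows by monotone convergence. The last statement holds because the integrands of $Z_\varepsilon(h)$ and $Z(h)$ are positive on the same set.
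\end{proof}

\begin{claim}
\label{closed}
Let $\mathcal F$ be the family of convex functions $F:\Omega\to\R$ whose distributional Hessian has the form $\sum_{c\in\CC(U)}c\otimes c\;\mu_c$ with non-negative Radon measures $\mu_c$.
\begin{enumerate}
\item[(i)] If $F_k\in\mathcal F$ tend pointwise to a finite function $F$, then $F\in\mathcal F$.
\item[(ii)] If $F\in\mathcal F$ has a second order Taylor expansion at $h\in\Omega$, then $D^2F(h)\in\Sigma(U)$.
\end{enumerate}
\end{claim}
\begin{proof}
For (i), the convergence is locally uniform by convexity, so $D^2F_k\to D^2F$ as distributions. Let $\mu_{c,k}$ be the measures belonging to $F_k$. The elements of $\CC(U)$ are unit vectors, hence $\sum_c\mu_{c,k}=\Delta F_k$. Testing against non-negative cut-off functions shows that the $\mu_{c,k}$ have locally bounded masses. Along a subsequence, each of them converges vaguely to a non-negative Radon measure, and these limits represent $D^2F$.

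For (ii), let $\kappa\geq 0$ be smooth and compactly supported with integral $1$, and let $\kappa_\tau=\tau^{-N}\kappa(\cdot/\tau)$. For small $\tau>0$,
$$
(F*D^2\kappa_\tau)(h)=\sum_{c\in\CC(U)}(\mu_c*\kappa_\tau)(h)\,c\otimes c\in\Sigma(U).
$$
The Taylor polynomial contributes exactly $D^2F(h)$ to the left hand side. The remainder is $o(\tau^2)$ on the relevant set, while the $L^1$ norm of $D^2\kappa_\tau$ is $O(\tau^{-2})$. Thus the left hand side tends to $D^2F(h)$, and (ii) follows as $\Sigma(U)$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{smooth-Hessian} and Claim~\ref{cJ-circuit}, the Hessian of $-\log Z_{\varepsilon,\eta}$ is a combination of the matrices $c\otimes c$, $c\in\CC(U)$, with non-negative measurable coefficients. These coefficients are locally bounded, since their sum is the Laplacian. Therefore $-\log Z_{\varepsilon,\eta}\in\mathcal F$. Claim~\ref{approximation} and Claim~\ref{closed} (i) give first $-\log Z_\varepsilon\in\mathcal F$, and then $-\log Z\in\mathcal F$. This is \eqref{main-eq}, and the pointwise statement follows from Claim~\ref{closed} (ii).

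For the Gaussian weights $e^{-a_js^2}$, \eqref{Gaussian-integral} says that $-\log Z$ differs from $Q_a$ by a constant. By Claim~\ref{Gaussian-limit}, a closed convex cone containing the Hessians of all $Q_a$ contains $c\otimes c$ for every circuit $c$, and hence it contains $\Sigma(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four-point}]
Assume (i). For smooth weights, we have
$$
\log\frac{Z(h)Z(h+\alpha+\beta)}{Z(h+\alpha)Z(h+\beta)}=\int_0^1\int_0^1\big\langle D^2\log Z(h+s\alpha+t\beta)\alpha,\beta\big\rangle\,ds\,dt,
$$
and the integrand is non-positive by \eqref{smooth-Hessian} and Claim~\ref{cJ-circuit}. The two limits in Claim~\ref{approximation} extend \eqref{four-point-eq} to all log-concave weights.

Assume (ii). For Gaussian weights and $h=o$, it says that $Q_a(\alpha+\beta)\geq Q_a(\alpha)+Q_a(\beta)$. By Claim~\ref{Gaussian-limit}, we obtain $\langle c,\alpha+\beta\rangle^2\geq\langle c,\alpha\rangle^2+\langle c,\beta\rangle^2$ for every circuit $c$, which is (i).
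\end{proof}

\begin{example}[Trapezoids]
Let $U=(-e_1,-e_2,e_1+e_2,e_2)$ in $\R^2$. The three circuits correspond to the linear forms $A=h_1+h_2+h_3$, $B=h_2+h_4$ and $C=A-B$. If $B,C>0$, then $P(h)$ is a trapezoid with bases $A$ and $C$ and height $B$. Its area is $B(A+C)/2$, and
$$
-D^2\log|P(h)|=\frac{2\,(dA)^2+2\,(dC)^2}{(A+C)^2}+\left(\frac1{B^2}-\frac1{(A+C)^2}\right)(dB)^2.
$$
The last coefficient is positive, and it tends to zero as the trapezoid turns into a triangle.
\end{example}

\section{Minkowski's quadratic inequality, and the proof of Theorem~\ref{quadratic}}
\label{secquadratic}

In this section, $P$ is a simple $n$-polytope, $n\geq 2$, with exterior unit facet normals $u_j$, facet areas $F_j$ and support numbers $h_j=h_P(u_j)$. We use the following facts from Section~5.1 of Schneider \cite{Sch14}. There is a homogeneous polynomial $v$ of degree $n$ on $\R^N$ such that $|P(g)|=v(g)$ for $g$ close to $h$. It satisfies $\partial_jv(h)=F_j$, and we have
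\begin{equation}
\label{Minkowski-relations}
\sum_{j=1}^NF_ju_j=o,\qquad \sum_{j=1}^NF_jh_j=n|P|.
\end{equation}
We expand
$$
v(th+\delta)=\sum_{k=0}^n\binom nkt^{n-k}v_k(\delta),
$$
where $v_k$ is homogeneous of degree $k$. In particular, $v_0=|P|$ and $v_1(\delta)=\frac1n\sum_jF_j\delta_j$.

\begin{lemma}
\label{cone}
The matrix of the quadratic form $v_1^2-v_0v_2$ belongs to $\Sigma(\widehat U)$.
\end{lemma}
\begin{proof}
By \eqref{Minkowski-relations}, the list $\widehat U$ spans $\R^{n+1}$. Let $\lambda_j=F_j/(n|P|)$. We apply Theorem~\ref{main} to $\widehat U$ and the weights $f_j(s)=e^{-\lambda_js}\mathbf 1_{[0,\infty)}(s)$. For the shift $\delta\in\R^N$ and the point $(x,t)\in\R^{n+1}$, the argument of $f_j$ is $s_j=\delta_j+th_j-\langle u_j,x\rangle$, and \eqref{Minkowski-relations} gives
\begin{equation}
\label{lambda-sum}
\sum_{j=1}^N\lambda_js_j=\langle\lambda,\delta\rangle+t.
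\end{equation}
Hence the function \eqref{Z-def} becomes
$$
\widehat Z(\delta)=e^{-\langle\lambda,\delta\rangle}\int_{\R}|P(th+\delta)|\,e^{-t}\,dt,
$$
which is positive and finite.

If $C>0$ is large enough, then $|P(th+\delta)|=v(th+\delta)$ for $t>C\|\delta\|$ by homogeneity, and $P(th+\delta)=\emptyset$ for $t<-C\|\delta\|$ by \eqref{lambda-sum}. For $|t|\leq C\|\delta\|$, both $|P(th+\delta)|$ and $v(th+\delta)$ are $O(\|\delta\|^n)$. As $n\geq2$, it follows that for $\delta\to o$,
\begin{align*}
e^{\langle\lambda,\delta\rangle}\widehat Z(\delta)=&\int_0^\infty v(th+\delta)e^{-t}\,dt+O(\|\delta\|^{n+1})\\
=&\ n!\Big(v_0+v_1(\delta)+\frac12\,v_2(\delta)\Big)+O(\|\delta\|^3).
\end{align*}
Thus $\log\widehat Z$ has a second order Taylor expansion at $o$, and
$$
-\langle D^2\log\widehat Z(o)\delta,\delta\rangle=\frac{v_1(\delta)^2-v_0v_2(\delta)}{v_0^2}.
$$
The lemma now follows from Theorem~\ref{main}.
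\end{proof}

\begin{proof}[Proof of Theorem~\ref{quadratic}]
By Lemma~\ref{cone}, there exist $\nu_c\geq0$ such that $v_1(\delta)^2-v_0v_2(\delta)=\sum_c\nu_c\langle c,\delta\rangle^2$ for all $\delta$. Given $L$, we take $\delta_j=h_L(u_j)$, and hence $v_1(\delta)=V(P[n-1],L)$. For small $\varepsilon>0$, the inclusion $P+\varepsilon L\subset P(h+\varepsilon\delta)$ gives
$$
|P+\varepsilon L|\leq v(h+\varepsilon\delta).
$$
The two sides are polynomials in $\varepsilon$ with the same constant and linear terms. Comparing the quadratic terms yields $V(P[n-2],L,L)\leq v_2(\delta)$, which proves \eqref{quadratic-eq}.

If the normal fan of $P$ refines that of $L$, then $P+\varepsilon L$ has the same facet normals as $P$. In this case $P+\varepsilon L=P(h+\varepsilon\delta)$, and equality holds in \eqref{quadratic-eq}.
\end{proof}

\section{Negative dependence and flows}
\label{secflows}

\begin{proof}[Proof of Theorem~\ref{dependence}]
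(i) $\Longrightarrow$ (ii): We may assume that $A=A_1\cup A_2$. For each $j\in A$, we append to $U$ a copy $u_{j'}=u_j$ with weight $\mathbf 1_{[0,\infty)}$. If the support of a circuit of the extended list contains both $j$ and $j'$ for some $j$, then it is $\{j,j'\}$ by minimality. Any other circuit is obtained from a circuit of $U$ by replacing some indices by their copies. Therefore, by (i), no circuit of the extended list has two coordinates of opposite signs among the new ones.

Let $G(t)=\PP(Y_j\geq t_j\ \forall j\in A)$ for $t\in\R^A$. If the old shifts are $h_j$ and the new ones are $h_{j'}=h_j-t_j$, then the value of \eqref{Z-def} for the extended list is $Z(h)G(t)$. Hence Theorem~\ref{four-point} yields
$$
G(t)\,G(t-\alpha-\beta)\leq G(t-\alpha)\,G(t-\beta)\qquad\mbox{for }\alpha,\beta\in[0,\infty)^A.
$$
We obtain (ii) by taking $\alpha=R\cdot\mathbf 1_{A_1}$ and $\beta=R\cdot\mathbf 1_{A_2}$, and letting $R\to\infty$.

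(ii) $\Longrightarrow$ (iii): This follows from Hoeffding's formula, according to which ${\rm Cov}(Y_i,Y_j)$ is the integral of $\PP(Y_i\geq s,\,Y_j\geq t)-\PP(Y_i\geq s)\PP(Y_j\geq t)$ over $(s,t)\in\R^2$.

(iii) $\Longrightarrow$ (i): For the weights $e^{-a_js^2}$ and $i\neq j$, differentiating \eqref{Z-def} and using \eqref{Gaussian-integral}, we find
$$
4a_ia_j\,{\rm Cov}(Y_i,Y_j)=\partial_i\partial_j\log Z=-\partial_i\partial_jQ_a.
$$
Thus $\partial_i\partial_jQ_a\geq0$ for all $a$ and all distinct $i,j\in A$, and Claim~\ref{Gaussian-limit} yields $c_ic_j\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flows}]
We choose vectors $u_e\in\R^n$, $e\in\mathcal E$, such that $y\mapsto(\langle u_e,y\rangle)_{e\in\mathcal E}$ is an isometry of $\R^n$ onto $\ker\partial$. These vectors span $\R^n$, and they are non-zero because every edge lies on a cycle of the underlying undirected graph. For this list $U$, we have $Z(h)=T(\partial h)$.

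The dependences of $U$ form the space $(\ker\partial)^\bot$, which consists of the vectors $\partial^{\top}p$ for $p\in\R^{\mathcal V}$. The coordinate of $\partial^{\top}p$ at an edge from $v$ to $w$ is $p(v)-p(w)$. Let $c=\partial^{\top}p$ be a circuit, and let $S$ be the set of vertices where $p$ is maximal. Then $S\neq\mathcal V$, so the dependence $\partial^{\top}\mathbf 1_S$ is non-zero by connectedness, and its support is contained in that of $c$. Therefore $c$ is a multiple of $\partial^{\top}\mathbf 1_S$. Since
$$
\langle\partial^{\top}\mathbf 1_S,h\rangle=(\partial h)(S)\qquad\mbox{for }h\in\R^{\mathcal E},
$$
Theorem~\ref{main} yields (i).

For (ii), let $\alpha$ and $\beta$ be non-negative outside the vertex $w$. If $w\not\in S$, then $\alpha(S),\beta(S)\geq0$. If $w\in S$, then $\alpha(S),\beta(S)\leq0$, because $\alpha(\mathcal V)=\beta(\mathcal V)=0$. Hence any preimages of $\alpha$ and $\beta$ under $\partial$ satisfy condition (i) of Theorem~\ref{four-point}, and \eqref{four-point-eq} is the required inequality.
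\end{proof}

\end{document}
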